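\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\ph}{\varphi}
\newcommand{\ct}[1]{\overset{#1}{\frown}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Fourth Moment Theorems for sums of chaoses]{Fourth Moment Theorems for sums of chaoses: parity and divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix two orders $p<q$. We prove that the Fourth Moment Theorem holds on the sum of the $p$th and $q$th Wigner chaoses if and only if $q-p$ is odd or does not divide $2p$. The positive part extends to any number of chaoses whose orders are congruent to $p$ modulo an integer not dividing $2p$, and it comes with an estimate in operator norm. The Wiener space behaves differently: there the theorem fails for all orders of equal parity such that $q\le 3p$. This answers, in that range, a question of Basse-O'Connor, Kramer-Bang and Svendsen; the classical case $q>3p$ is left open. The proofs rest on two kinds of formulae for the fourth cumulant. The first isolates the fluctuations of a conditional variance, and the second is a sum of squares indexed by residue classes.
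\end{abstract}

\section{Introduction}

\subsection{Overview}

A normalized sequence in a fixed Wiener chaos is asymptotically Gaussian as soon as its fourth cumulant tends to zero \cite{NuPe}. The same is true in a fixed Wigner chaos, with free cumulants and a semicircular limit \cite{KNPS}. Most functionals have several chaotic components, however, and the fourth cumulant of their sum contains cross terms of either sign. One would like to know which sets of orders still obey a Fourth Moment Theorem.

The first case is that of two orders $p<q$. When their parities differ, the cross terms of odd degree vanish, and the theorem is known in both settings \cite{BKS,KM}. This paper deals with orders of equal parity, and with longer sums.

\subsection{Goals}

We address three questions. Precise definitions are given in Section 2.
\begin{enumerate}
\item[\bf (I)] Does the Fourth Moment Theorem fail on the sum of two Wiener chaoses whenever their orders have the same parity, or can some other condition on the orders restore it? This question is posed in \cite{BKS}.
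\item[\bf (II)] For which pairs of orders does it hold on the sum of two Wigner chaoses?
\item[\bf (III)] Can it hold on sums of arbitrarily many chaoses?
\end{enumerate}

Theorem \ref{free} settles {\bf (II)}. The exceptional pairs are exactly those of the form $(ks,(k+2)s)$ with $k,s\ge1$. Theorem \ref{residue} gives a positive answer to {\bf (III)} in the free setting: for instance, every finite subset of $\{1,4,7,10,\dots\}$ obeys a Fourth Moment Theorem. Our answer to {\bf (I)} is partial. By Theorem \ref{classical}, every pair of equal parity with $q\le3p$ fails, but we do not decide the pairs with $q>3p$. It follows that the classical and free theories disagree, for example at $(p,q)=(3,7)$.

The method comes from the work of Nourdin, Peccati, Poly and Simone \cite{NPPS} on homogeneous sums of a single degree. They rewrite the fourth cumulant as a combination of terms whose signs can be read off. In their study of thresholds they also multiply the entries by independent factors, and split the resulting cumulant into a conditional cumulant and the variance of a conditional variance. We use this splitting in the opposite direction. When two orders are available, the variance term can be cancelled, so that a negative fourth cumulant survives multiplication by an independent factor and passes to higher orders. As noted in \cite{NPPS}, commuting factors are not available in free probability; we replace them by two-sided products. The positive results come from a new representation of the free fourth cumulant as a sum of squares (Proposition \ref{squares}).

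\subsection{Some history}

\begin{itemize}
\item[--] For a single chaos, the theorems are due to Nualart and Peccati \cite{NuPe} and to Kemp, Nourdin, Peccati and Speicher \cite{KNPS}. Free quantitative versions appear in \cite{KNPS,BC,Ce}.

\item[--] Basse-O'Connor, Kramer-Bang and Svendsen \cite{BKS} proved the classical theorem for two orders of opposite parity. They gave a counterexample for the pair $(1,3)$, and showed that their construction does not work for $(1,5)$.

\item[--] Kemp and Miyagawa \cite{KM} proved the free theorem for two orders of opposite parity. Chen and Li \cite{CL} obtained Wasserstein bounds in that case. For general self-adjoint elements, their bound contains a remainder made of contractions, in addition to the fourth cumulant. We know of no earlier proof of a Fourth Moment Theorem for a pair of equal parity, in either setting.

\item[--] Our counterexamples are first written as polynomials in variables that are limits of chaos elements. Polynomials of this kind describe the closure in law of a Wiener chaos, see Herry, Malicet and Poly \cite{HMP}. We only need an elementary case of this principle, which is proved below.
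\end{itemize}

\subsection{Plan}

The results are stated in Section 2. Section 3 establishes the formulae for fourth moments, and Section 4 derives the theorems from them. Section 5 discusses the classical pairs beyond the threshold $q=3p$.

\section{Framework and main results}

\subsection{Wiener and Wigner chaoses}

Let $X_1,X_2,\dots$ be independent standard Gaussian variables. We write $\HH_n$ for their $n$th Wiener chaos, $J_n$ for the orthogonal projection onto it, and $\chi_k$ for the $k$th cumulant. All $L^r$ norms, $1\le r<\infty$, are equivalent on a finite sum of chaoses (see \cite{NPbook}).

For the free setting we follow \cite{BS,KNPS}. Let $H=L^2(\R_+;\mathbb C)$, with an orthonormal basis $(e_i)$ of real functions. Let $\FF=\bigoplus_{n\ge0}H^{\otimes n}$ be the full Fock space, with vacuum $\Omega$. For $f\in H^{\otimes n}$, $h\in H^{\otimes m}$ and $0\le a\le n\wedge m$, put $f^*(t_1,\dots,t_n)=\overline{f(t_n,\dots,t_1)}$ and
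\[
(f\ct{a}h)(x,y)=\int_{\R_+^a}f(x,t_a,\dots,t_1)\,h(t_1,\dots,t_a,y)\,dt .
\]
For $0\le a\le n$, define an operator $W_a(f)$ on $\FF$ as follows: for $h\in H^{\otimes m}$, set $W_a(f)h=f\ct{a}h$ if $m\ge a$, and $W_a(f)h=0$ otherwise. This operator changes the degree by $n-2a$. By Cauchy--Schwarz and Fubini,
\[
\|W_a(f)\|\le\|f\|,\qquad W_a(f)^*=W_{n-a}(f^*).
\]
The multiple Wigner integral of $f$ is $I_n(f)=\sum_{a=0}^nW_a(f)$. One has $I_n(f)\Omega=f$ and
\begin{equation}\label{product}
I_n(f)I_m(h)=\sum_{a=0}^{n\wedge m}I_{n+m-2a}(f\ct{a}h).
\end{equation}
The $S_i=I_1(e_i)$ are free standard semicircular variables. They generate a von Neumann algebra $\MM$, on which $\ph=\langle\,\cdot\,\Omega,\Omega\rangle$ is a faithful trace. We write $\|Y\|_2=\|Y\Omega\|$. The components of $Y\Omega$ are the kernels of the chaos expansion of $Y\in\MM$. If this expansion stops at order $m$, then the Haagerup inequality $\|I_n(f)\|\le(n+1)\|f\|$ gives
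\begin{equation}\label{haagerup}
\|Y\|\le(m+1)^{3/2}\|Y\|_2 .
\end{equation}
Let $\WW_n=\{I_n(f):f=f^*\}$, and let $\kappa_k$ denote the $k$th free cumulant. For centered $F$, one has $\kappa_4(F)=\ph(F^4)-2\ph(F^2)^2$.

For a finite set $\Lambda$ of positive integers, put $\HH_\Lambda=\bigoplus_{n\in\Lambda}\HH_n$ and $\WW_\Lambda=\bigoplus_{n\in\Lambda}\WW_n$. A \emph{polynomial} always means a polynomial in finitely many of the $X_i$, or of the $S_i$.

\begin{defn}
The set $\Lambda$ has the \emph{classical fourth moment property} if every sequence $F_k\in\HH_\Lambda$ with $\E[F_k^2]=1$ and $\chi_4(F_k)\to0$ converges in law to a standard Gaussian variable. It has the \emph{free fourth moment property} if every sequence $F_k\in\WW_\Lambda$ with $\ph(F_k^2)=1$ and $\kappa_4(F_k)\to0$ converges in moments to a standard semicircular variable.
\end{defn}

Both properties pass to subsets, and both hold for singletons by \cite{NuPe,KNPS}.

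\subsection{Main results in the commutative case}

The starting point is the following theorem.

\begin{thm}[See \cite{BKS}]\label{bks}
If $q-p$ is odd, then $\{p,q\}$ has the classical fourth moment property. The set $\{1,3\}$ does not have it.
\end{thm}

We show that the failure at $\{1,3\}$ is not isolated.

\begin{thm}\label{classical}
Let $p<q\le3p$, with $q-p$ even. There exists $F\in\HH_{\{p,q\}}$ such that $\E[F^2]=1$, $\chi_4(F)=0$ and $\chi_6(F)>0$. In particular, $\{p,q\}$ does not have the classical fourth moment property.
\end{thm}

Parity is therefore the exact criterion when $q\le3p$. It also follows that an interval of orders has the classical property if and only if it has at most two elements, since $\{p,p+2\}$ fails for every $p$.

\subsection{Main results in the non-commutative case}

Let $\mathcal T$ be the set of self-adjoint operators $T$ on $\FF$ such that $\|T\|\le2$ and the spectral measure of $T$ at $\Omega$ is the standard semicircle law. We do not require $T\in\MM$. For self-adjoint $F\in\MM$, set
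\[
\rho(F)=\inf_{T\in\mathcal T}\|F-T\|.
\]
If $S$ is standard semicircular, then $\|F\|\le2+\rho(F)$ and
\begin{gather*}
|\ph(F^k)-\ph(S^k)|\le k(2+\rho(F))^{k-1}\rho(F),\\
|\ph(e^{itF})-\ph(e^{itS})|\le|t|\,\rho(F).
\end{gather*}
Thus $\rho$ controls both the moments and the edges of the spectrum. Our main result is the following classification.

\begin{thm}\label{free}
Let $1\le p<q$. The set $\{p,q\}$ has the free fourth moment property if and only if $q-p$ is odd or does not divide $2p$. More precisely:
\begin{enumerate}
\item[(a)] If $q-p$ is odd or does not divide $2p$, then every $F\in\WW_{\{p,q\}}$ with $\ph(F^2)=1$ satisfies $\kappa_4(F)\ge0$ and $\rho(F)\le C_q\,\kappa_4(F)^{1/4}$, where $C_q$ depends only on $q$.
\item[(b)] If $q-p$ is even and divides $2p$, then there exists $F\in\WW_{\{p,q\}}$ such that $\ph(F^2)=1$, $\kappa_4(F)=0$ and $\kappa_6(F)>0$.
\end{enumerate}
\end{thm}

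For odd $q-p$, the qualitative content of (a) is the theorem of \cite{KM}. The bound in (a) has no remainder, in contrast with the general bound of \cite{CL}, which concerns a different distance. For even $q-p$, part (a) is a special case of the next statement.

\begin{thm}\label{residue}
Let $p,g\ge1$ be such that $g$ does not divide $2p$. Let $F\in\MM$ be self-adjoint, with $\ph(F^2)=1$, and assume that its chaos expansion involves only orders in $p+g\Z$.
\begin{enumerate}
\item[(a)] If the expansion stops at order $d$, then $\kappa_4(F)\ge0$ and $\rho(F)\le C_d\,\kappa_4(F)^{1/4}$, where $C_d$ depends only on $d$.
\item[(b)] Even if the expansion is infinite, $\kappa_4(F)\ge0$, with equality if and only if $F$ is standard semicircular.
\end{enumerate}
\end{thm}

\begin{cor}\label{progression}
For $k\ge2$, the progression $\{p,p+g,\dots,p+kg\}$ has the free fourth moment property if and only if $g$ does not divide $2p$.
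\end{cor}

Theorem \ref{residue} has no classical counterpart. Indeed, every residue class modulo $g$ contains a pair $\{n,n+2g\}$ with $n\ge g$, and Theorem \ref{classical} applies to this pair.

\section{Formulae for fourth moments}

\subsection{Preliminaries}\label{blocks}

In this subsection, ``independent'' means freely independent in the non-commutative case. Polynomials in disjoint sets of variables are independent. If they belong to chaoses of positive orders, their product belongs to the chaos whose order is the sum of these orders. In the free case this follows from \eqref{product}, and it is enough that neighbouring factors use disjoint sets of variables.

Fix $w\ge1$. Let $\xi_1,\xi_2,\dots$ be independent copies, on disjoint sets of variables, of $X_1\cdots X_w$ in the classical case and of $I_w(e_1^{\otimes w})$ in the free case. Put
\[
Z_M=\frac1{\sqrt M}\sum_{i\le M}\xi_i,\qquad Z_M^{(2)}=\frac1M\sum_{i,j\le M,\ i\ne j}\xi_i\xi_j .
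\]
These polynomials lie in the chaoses of orders $w$ and $2w$, respectively. The difference
\[
Z_M^2-1-Z_M^{(2)}=\frac1M\sum_{i\le M}(\xi_i^2-1)
\]
has degree $2w$ and $L^2$ norm $O(M^{-1/2})$. It therefore tends to zero in every $L^r$, and in operator norm in the free case, by \eqref{haagerup}. By the classical or free central limit theorem,
\begin{equation}\label{blocklimit}
(Z_M,Z_M^{(2)})\longrightarrow(Z,Z^2-1)\quad\text{in joint moments},
\end{equation}
where $Z$ is standard Gaussian, respectively standard semicircular.

We call $Z$ a \emph{block of weight $w$}. Each new block is built on variables that have not been used before. Mixed moments of independent families are polynomials in their separate moments. Hence \eqref{blocklimit} holds jointly for several independent blocks, together with any fixed polynomials in the other variables.

We also need the rule for composing the operators $W_a$.

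\begin{lem}\label{compose}
Let $f\in H^{\otimes n}$, $h\in H^{\otimes n'}$, $0\le a\le n$ and $0\le a'\le n'$. Put $k=\min(a',n-a)$ and $b=a+a'-k$. Then
\[
W_{a'}(h)W_a(f)=W_b(h\ct{k}f).
\]
The map $(a,a')\mapsto(k,b)$ is a bijection onto the set of pairs with $0\le k\le n\wedge n'$ and $0\le b\le n+n'-2k$.
\end{lem}

\begin{proof}
Let $\xi\in H^{\otimes m}$. Both sides vanish on $\xi$ if $m<b$, so assume $m\ge b$. The first $n-a$ variables of $f\ct{a}\xi$ come from $f$, and the others come from $\xi$. The $a'$ variables integrated against $h$ thus consist of $k$ variables of $f$, followed by $a'-k$ variables of $\xi$. Fubini's theorem gives the identity.

Now fix $k$. The pairs with $a'=k\le n-a$ produce each of $b=0,\dots,n-k$ once. The pairs with $n-a=k<a'$ produce each of $b=n-k+1,\dots,n+n'-2k$ once.
\end{proof}

\subsection{A formula in the commutative case}

The next statement shows that a large Gaussian term of order $p$ can be used to cancel the component of order $q-p$ of a conditional variance.

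\begin{prop}\label{cancel}
Let $A\in\HH_{\{p,q\}}$ and $B\in\HH_{q-p}$ be polynomials, and put
\[
\Delta(A,B)=\chi_4(A)-6\,\E[A^2B]+3\,\E[B^2].
\]
If $\Delta(A,B)<0$, then some polynomial in $\HH_{\{p,q\}}$ has a negative fourth cumulant.
\end{prop}

\begin{proof}
Let $G$ be a block of weight $p$, independent of $(A,B)$. For $\lambda>0$, put $P=\lambda-B/(2\lambda)$ and $F=A+GP$. Then
\[
\E[F^2]=\E[A^2]+\E[P^2],\qquad \E[F^4]=\E[A^4]+6\E[A^2P^2]+3\E[P^4].
\]
Consequently,
\begin{equation}\label{mixture}
\chi_4(F)=\chi_4(A)+6\Cov(A^2,P^2)+3\Var(P^2).
\end{equation}
Since $P^2=\lambda^2-B+B^2/(4\lambda^2)$ and $B$ is centered, \eqref{mixture} tends to $\Delta(A,B)$ as $\lambda\to\infty$. Fix $\lambda$ such that $\chi_4(F)<0$. The polynomial
\[
A+\lambda G_M-\frac1{2\lambda}\,G_MB
\]
belongs to $\HH_{\{p,q\}}$, and its fourth cumulant tends to $\chi_4(F)$ as $M\to\infty$.
\end{proof}

\subsection{Formulae in the non-commutative case}

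We begin with the free version of Proposition \ref{cancel}.

\begin{prop}\label{cancelfree}
Let $A\in\WW_{\{p,q\}}$ and $B\in\WW_{q-p}$ be polynomials, and put
\[
\Delta'(A,B)=\kappa_4(A)-4\,\ph(A^2B)+2\,\ph(B^2).
\]
If $\Delta'(A,B)<0$, then some polynomial in $\WW_{\{p,q\}}$ has a negative fourth free cumulant.
\end{prop}

\begin{proof}
Let $G,G'$ be two blocks of weight $p$, free from each other and from $\{A,B\}$. Put
\[
C=\frac{G+iG'}{\sqrt2},\qquad P=\lambda-\frac B{2\lambda},\qquad Y=CP+PC^*,\qquad F=A+Y.
\]
The only non-zero free cumulants of $\{C,C^*\}$ are $\kappa_2(C,C^*)=\kappa_2(C^*,C)=1$. For $x,y$ in the algebra generated by $A$ and $B$, the moment-cumulant formula \cite[Lecture 11]{NS} therefore gives
\[
\ph(YxYy)=\ph(\eta(x)y),\qquad\text{where }\eta(x)=\ph(PxP)+\ph(x)P^2 .
\]
Put $V=\eta(1)=\ph(P^2)+P^2$. Then $\ph(Y^2)=\ph(V)$ and $\ph(A^2Y^2)=\ph(A^2V)$. Moreover $\ph(AYAY)=0$, because $\ph(A)=0$. The two non-crossing pairings of four points give
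\[
\ph(Y^4)=\ph(V^2)+\ph(\eta(V))=2\ph(V^2).
\]
Words of odd degree in $Y$ have zero trace. Hence $\ph(F^4)=\ph(A^4)+4\ph(A^2V)+2\ph(V^2)$, that is,
\begin{equation}\label{mixturefree}
\kappa_4(F)=\kappa_4(A)+4\Cov(A^2,P^2)+2\Var(P^2),
\end{equation}
with $\Cov(x,y)=\ph(xy)-\ph(x)\ph(y)$. As $\lambda\to\infty$, this tends to $\Delta'(A,B)$. Fix $\lambda$ large, and replace $G,G'$ by $G_M,G'_M$ with $M$ large. The resulting polynomial belongs to $\WW_{\{p,q\}}$ and has a negative fourth free cumulant.
\end{proof}

We turn to the formula behind the positive results. Fix $g\ge1$. All congruences are modulo $g$, and the indices $c,m$ run over $\Z/g\Z$. Let $\Pi_c$ be the projection of $\FF$ onto $\bigoplus_{n\equiv c}H^{\otimes n}$. For a self-adjoint $F\in\MM$ with $F\Omega=\Pi_pF\Omega$, put
\[
L_c=\sum_m\Pi_{m+p-c}\,F\,\Pi_m .
\]
It follows from the definition that
\begin{equation}\label{Lfacts}
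F=\sum_cL_c,\qquad L_c^*=L_{2p-c},\qquad L_c\Omega=0\ \text{ for }c\not\equiv0 .
\end{equation}

\begin{prop}\label{squares}
Let $F=\sum_nI_n(f_n)$ be a finite self-adjoint sum over orders $n\equiv p$. Let $Y_c$ be the sum of the chaotic components of $F^2$ whose orders are congruent to $c$. Then, for every $c$,
\begin{gather}
L_c^*L_c=\sum_m\Pi_mY_c\Pi_m,\label{operator}\\
\|Y_c\|_2=\|Y_{2p-c}\|_2 .\label{reflection}
\end{gather}
If moreover $2p\not\equiv0$ and $\ph(F^2)=1$, then
\begin{equation}\label{sos}
\kappa_4(F)=2\,\|Y_0-1\|_2^2+\sum_{c\not\equiv0,\,2p}\|Y_c\|_2^2 .
\end{equation}
\end{prop}

\begin{proof}
The operator $W_a(f_n)$ changes the degree by $n-2a\equiv p-2a$. Hence
\begin{equation}\label{Lc}
L_c=\sum_n\ \sum_{a:\ 2a\equiv c}W_a(f_n).
\end{equation}
Lemma \ref{compose} matches, term by term, the two expansions
\[
F^2=\sum_{n,n',a,a'}W_{a'}(f_{n'})W_a(f_n)=\sum_{n,n',k,b}W_b(f_{n'}\ct{k}f_n).
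\]
A term contributes to $L_c^*L_c=L_{2p-c}L_c$ exactly when
\[
2a'\equiv2p-c\qquad\text{and}\qquad2a+2a'\equiv2p .
\]
It contributes to $\sum_m\Pi_mY_c\Pi_m$ exactly when its chaos order $n+n'-2k$ is congruent to $c$ and it preserves degrees modulo $g$. This means that
\[
2k\equiv2p-c\qquad\text{and}\qquad2a+2a'\equiv2p .
\]
The congruence common to both conditions says that $2a'\equiv2(n-a)$. Since $k=\min(a',n-a)$, it implies $2k\equiv2a'$, whichever term attains the minimum. The two conditions are thus equivalent, which proves \eqref{operator}.

The vector $F\Omega$ lies in the range of $\Pi_p$, so $L_cF\Omega=\Pi_{2p-c}F^2\Omega=Y_{2p-c}\Omega$. Using \eqref{operator}, traciality and the orthogonality of the chaoses, we get
\[
\|Y_{2p-c}\|_2^2=\langle Y_cF\Omega,F\Omega\rangle=\ph(Y_cF^2)=\|Y_c\|_2^2 .
\]
This is \eqref{reflection}.

Finally, $\ph(F^4)=\sum_c\|Y_c\|_2^2$. If $2p\not\equiv0$, the classes $0$ and $2p$ are distinct, and $F$ is centered. Each of these two classes contributes $\|Y_0\|_2^2=1+\|Y_0-1\|_2^2$, and \eqref{sos} follows.
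\end{proof}

\section{Proofs}

\subsection{Two lemmas}

We shall use the following fact \cite[Example 12.19]{NS}. If $Z$ is standard semicircular and free from $A$, then
\begin{equation}\label{compound}
\kappa_k(ZAZ)=\ph(A^k),\qquad k\ge1 .
\end{equation}
The first lemma turns a negative cumulant into a counterexample. It is a variant of the sign argument in \cite[Section 5.1]{NPPS}, with the sixth cumulant kept under control.

\begin{lem}\label{zero}
Let $q\ge3$. If a polynomial $A\in\HH_{\{p,q\}}$ has $\chi_4(A)<0$, then there is $F\in\HH_{\{p,q\}}$ with unit variance, $\chi_4(F)=0$ and $\chi_6(F)>0$. The same holds for $\WW_{\{p,q\}}$ and free cumulants.
\end{lem}

\begin{proof}
We first choose $D$ in the $q$th chaos with positive fourth and sixth cumulants. In the classical case take $D=X_1\cdots X_q$, for which
\[
\chi_4(D)=3^q-3,\qquad\chi_6(D)=15^q-15\cdot3^q+30 .
\]
In the free case take $D=S_1I_{q-2}(e_2^{\otimes(q-2)})S_1$, and apply \eqref{compound}.

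Let $A_1,\dots,A_M$ be copies of $A$ on disjoint sets of variables, not used by $D$. Put
\[
F=D+t\sum_{i\le M}A_i,\qquad t^4=\frac{\chi_4(D)}{M\,|\chi_4(A)|}.
\]
Cumulants are additive, so $\chi_4(F)=0$ and $\chi_6(F)=\chi_6(D)+O(M^{-1/2})$. Take $M$ large and normalize $F$. The free case is identical, with $\kappa$ in place of $\chi$.
\end{proof}

The second lemma is a stable form of the usual realization of a semicircular variable as a shift plus its adjoint.

\begin{lem}\label{shift}
Let $F\in\MM$ be self-adjoint, and write $F=L+L^*+R$ with bounded operators $L,R$ on $\FF$. Assume that $L^*\Omega=0$, $\|L^*L-1\|\le\delta$ and $\|R\|\le\delta$, where $0\le\delta<1$. Then $\rho(F)\le3\delta$.
\end{lem}

\begin{proof}
The operator $U=L(L^*L)^{-1/2}$ is an isometry with $U^*\Omega=0$, and
\[
\|L-U\|=\|(L^*L)^{1/2}-1\|\le\delta .
\]
The vectors $U^j\Omega$, $j\ge0$, are orthonormal. On their span, $T=U+U^*$ acts as the Jacobi matrix with zero diagonal and unit off-diagonal entries. Hence $T\in\mathcal T$, and $\|F-T\|\le3\delta$.
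\end{proof}

\subsection{Proof of Theorem \ref{classical}}

Write $q=p+2s$, so that the assumption reads $p\ge s$. We fix $s$, and prove by induction on $p\ge s$ that $\HH_{\{p,p+2s\}}$ contains a polynomial with negative fourth cumulant. Lemma \ref{zero} then gives the theorem.

In each case below we exhibit a pair $(A,B)$, written in terms of blocks, with $\Delta(A,B)<0$. Replace each block $Z$ by $Z_M$, and each factor $Z^2-1$ by $Z_M^{(2)}$. By Section \ref{blocks}, this produces polynomials in $\HH_{\{p,q\}}$ and $\HH_{2s}$, for which $\Delta$ is still negative when $M$ is large. Proposition \ref{cancel} then applies.

\smallskip
\emph{Case $p=s$.} Let $Z$ have weight $s$, and take $A=Z$ and $B=Z^2-1$. Then $\Delta(A,B)=0-12+6=-6$.

\smallskip
\emph{Case $s<p<2s$.} Let $Y$ and $Z$ be independent blocks of weights $p-s$ and $2s-p$. Take
\[
A=(Y^2-1)Z,\qquad B=4(Y^2-1)(Z^2-1).
\]
Their orders are $2(p-s)+(2s-p)=p$ and $2(p-s)+2(2s-p)=2s$. The second, third and fourth moments of $Y^2-1$ are $2$, $8$ and $60$. Therefore
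\[
\chi_4(A)=180-12=168,\qquad\E[A^2B]=4\cdot8\cdot2=64,\qquad\E[B^2]=64,
\]
and $\Delta(A,B)=168-384+192=-24$.

\smallskip
\emph{Case $p\ge2s$.} By induction, there is a polynomial $A'\in\HH_{\{p-s,q-s\}}$ with unit variance and $\chi_4(A')<0$. Let $Z$ be an independent block of weight $s$, and take $A=ZA'$ and $B=Z^2-1$. Conditioning on $Z$ gives
\[
\chi_4(A)=\E[Z^4]\,\chi_4(A')+3\Var(Z^2)=3\chi_4(A')+6 .
\]
Since $\E[A^2B]=\E[B^2]=2$, the variance term cancels exactly, and $\Delta(A,B)=3\chi_4(A')<0$. \qed

\begin{rmk}
All the polynomials constructed above are multilinear. Let $X$ be any centered variable with unit variance and moments of all orders, and replace each $X_i$ by a normalized sum of many independent copies of $X$. The strict inequalities for $A$ and $D$ in Lemma \ref{zero} are preserved, so its proof applies again. Thus, for the pairs in Theorem \ref{classical}, the Fourth Moment Theorem also fails for sums of two homogeneous sums with entries distributed as $X$. No condition on the kurtosis, of the kind found in \cite{NPPS} for a single degree, can restore it.
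\end{rmk}

\subsection{Proof of Theorem \ref{residue}}

\emph{Proof of} (a). Write $\kappa=\kappa_4(F)$, which is non-negative by \eqref{sos}. Put $K=(2d+1)^{3/2}$. Combining \eqref{operator}, \eqref{haagerup} and \eqref{sos}, we obtain
\begin{gather*}
\|L_0^*L_0-1\|\le\|Y_0-1\|\le K\kappa^{1/2},\\
\|L_c\|^2\le\|Y_c\|\le K\kappa^{1/2}\qquad(c\not\equiv0,2p).
\end{gather*}
By \eqref{Lfacts}, we have $F=L_0+L_0^*+R$ with $R=\sum_{c\not\equiv0,2p}L_c$. Moreover $L_0^*\Omega=L_{2p}\Omega=0$, because $2p\not\equiv0$. By \eqref{Lc}, at most $d+1$ of the operators $L_c$ are non-zero.

Set $\delta=(d+1)K\kappa^{1/4}$. If $\delta<1$, then $\kappa<1$, the hypotheses of Lemma \ref{shift} hold, and $\rho(F)\le3\delta$. If $\delta\ge1$, then $\rho(F)\le\|F\|+2\le3K\delta$ by \eqref{haagerup}.

\smallskip
\emph{Proof of} (b). Let $f_n$ be the kernels of $F$. For $0<r<1$, the series $\sum_nr^nI_n(f_n)$ converges in norm, by the Haagerup inequality. Its sum has norm at most $\|F\|$, since second quantization is contractive on $\MM$ \cite{BKSp}. Letting $r\to1$, truncating and normalizing, we find finite self-adjoint sums $F_k$, with orders in $p+g\Z$, such that
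\[
\ph(F_k^2)=1,\qquad\sup_k\|F_k\|<\infty,\qquad\|F_k-F\|_2\to0 .
\]
For $x\in\MM$, traciality gives $\|(F_k-F)x\Omega\|\le\|x\|\,\|F_k-F\|_2$. Hence $F_k\to F$ strongly, and $\kappa_4(F)=\lim_k\kappa_4(F_k)\ge0$.

Assume that $\kappa_4(F)=0$. Let $L_c^{(k)}$ and $Y_c^{(k)}$ be the operators attached to $F_k$, and fix $c\not\equiv2p$. Put $\varepsilon_c=1$ if $c\equiv0$, and $\varepsilon_c=0$ otherwise. By \eqref{sos}, $\|Y_c^{(k)}-\varepsilon_c\|_2\to0$. Let $\xi=x\Omega$ lie in the range of some $\Pi_m$, where $x$ has a finite chaos expansion. Then
\[
\|(Y_c^{(k)}-\varepsilon_c)\xi\|\le\|x\|\,\|Y_c^{(k)}-\varepsilon_c\|_2\to0 .
\]
Since $L_c^{(k)}\to L_c$ strongly, \eqref{operator} yields $\|L_c\xi\|^2=\varepsilon_c\|\xi\|^2$. Such vectors $\xi$ are dense in the range of $\Pi_m$, and $L_c$ maps the ranges of different $\Pi_m$ into orthogonal subspaces. Hence $L_0$ is an isometry, and $L_c=0$ for $c\not\equiv0,2p$. Lemma \ref{shift} with $\delta=0$ shows that $F$ is standard semicircular. The converse is clear. \qed

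\subsection{Proof of Theorem \ref{free} and Corollary \ref{progression}}

\emph{Proof of} (a). If $q-p$ does not divide $2p$, apply Theorem \ref{residue} with $g=q-p$ and $d=q$.

Suppose now that $q-p$ is odd. Write $F=F_p+F_q$, with $F_p=I_p(f)$ and $F_q=I_q(h)$. We first recall from \cite{KM,CL} why
\begin{equation}\label{odd}
\kappa_4(F)\ge\kappa_4(F_p)+\kappa_4(F_q).
\end{equation}
Put $u_a=f\ct{a}h$, so that $u_a^*=h\ct{a}f$. By parity, $\ph(F_p^3F_q)=\ph(F_pF_q^3)=0$. By \eqref{product}, the difference between the two sides of \eqref{odd} is then
\[
4\sum_{a=1}^p\|u_a\|^2+2\operatorname{Re}\sum_{a=0}^p\langle u_a,u_a^*\rangle .
\]
Fubini's theorem gives $\langle u_0,u_0^*\rangle=\langle u_p^*,u_p\rangle$. The Cauchy--Schwarz inequality now proves \eqref{odd}.

Recall from \cite{KNPS} that $\kappa_4(I_n(v))=\sum_{a=1}^{n-1}\|v\ct{a}v\|^2$ whenever $v=v^*$. Hence $\kappa:=\kappa_4(F)\ge0$. Moreover, for $(n,v)=(p,f)$ or $(q,h)$, and $0<a<n$, Lemma \ref{compose} gives
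\[
\|W_a(v)\|^2=\|W_{n-a}(v)W_a(v)\|=\|W_a(v\ct{n-a}v)\|\le\kappa^{1/2}.
\]
Put $L=W_0(f)+W_0(h)$. Then $L^*\Omega=0$ and $\|F-L-L^*\|\le(p+q-2)\kappa^{1/4}$. Also,
\[
L^*L=1+W_0(u_p)+W_0(u_p)^*,\qquad\|u_p\|=\|W_p(h)f\|\le\kappa^{1/4}.
\]
We conclude by Lemma \ref{shift} with $\delta=2q\kappa^{1/4}$, or by \eqref{haagerup} if $\delta\ge1$.

\smallskip
\emph{Proof of} (b). Write $q=p+2s$. The assumption says that $s$ divides $p$. We fix $s$, and prove by induction on $p\in\{s,2s,3s,\dots\}$ that $\WW_{\{p,p+2s\}}$ contains a polynomial with negative fourth free cumulant. Lemma \ref{zero} then gives the claim.

Let $Z$ be a block of weight $s$, and put $B=Z^2-1$, so that $\ph(B^2)=\ph(B^3)=1$ and $\ph(B^4)=3$. By Proposition \ref{cancelfree} and the approximation \eqref{blocklimit}, it suffices to find $A$, of the right orders, with $\Delta'(A,B)<0$.

If $p=s$, take $A=Z$. Then $\Delta'(A,B)=0-4+2=-2$.

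If $p=2s$, take $A=B$. Then $\Delta'(A,B)=1-4+2=-1$.

If $p\ge3s$, the induction provides a polynomial $A'\in\WW_{\{p-2s,q-2s\}}$ with unit variance and $\kappa_4(A')<0$. Take $Z$ free from $A'$, and put $A=ZA'Z$. Its approximations $Z_MA'Z_M$ belong to $\WW_{\{p,q\}}$. By \eqref{compound},
\[
\kappa_4(A)=\ph(A'^4)=\kappa_4(A')+2 .
\]
Since $A'$ is centered and free from $Z$,
\[
\ph(A^2B)=\ph\big(A'Z^2A'(Z^4-Z^2)\big)=\ph(A'^2)\,\ph(Z^2)\,\ph(Z^4-Z^2)=1 .
\]
Hence $\Delta'(A,B)=\kappa_4(A')<0$. \qed

\smallskip
\emph{Proof of Corollary \ref{progression}.} If $g$ does not divide $2p$, apply Theorem \ref{residue}. Suppose that $g$ divides $2p$. If $g$ is even, then $\{p,p+g\}$ fails by Theorem \ref{free}(b). If $g$ is odd, then $g$ divides $p$, and $\{p,p+2g\}$ fails for the same reason. \qed

\section{Beyond the threshold $q=3p$ in the classical case}

When $q>3p$, the induction in Section 4.2 has no starting point. In the free setting all these pairs obey the Fourth Moment Theorem, because $q-p>2p$. We have not been able to decide the classical question for any such pair of equal parity. The following statement isolates an inequality, within a single chaos, that any positive answer must establish.

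\begin{prop}
Let $q>3p$, with $q-p$ even. If $\{p,q\}$ has the classical fourth moment property, then
\begin{equation}\label{open}
\chi_4(A)\ge3\,\E\big[(J_{q-p}A^2)^2\big]\qquad\text{for every }A\in\HH_q .
\end{equation}
For $p=1$, inequality \eqref{open} is equivalent to the non-negativity of $\chi_4$ on $\HH_{\{1,q\}}$.
\end{prop}

\begin{proof}
If \eqref{open} fails, then by density it fails for a polynomial $A$. With $B=J_{q-p}A^2$, we have $\Delta(A,B)=\chi_4(A)-3\E[B^2]<0$. By Proposition \ref{cancel}, $\chi_4$ takes a negative value on $\HH_{\{p,q\}}$. By Lemma \ref{zero}, the fourth moment property fails.

Conversely, let $p=1$ and assume \eqref{open}. After a change of orthonormal basis, any element of $\HH_{\{1,q\}}$ has the form $tX_1+A$ with $A\in\HH_q$. Let $\partial A\in\HH_{q-1}$ be the derivative of $A$ with respect to $X_1$, and put $B=J_{q-1}A^2$. Gaussian integration by parts gives
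\[
\E[X_1A^3]=3\E[B\,\partial A],\qquad\E[(X_1^2-1)A^2]=2\E[(\partial A)^2].
\]
Also $\E[X_1^3A]=0$, since $q>3$. Therefore
\[
\chi_4(tX_1+A)=\chi_4(A)-3\E[B^2]+3\E\big[(B+2t\,\partial A)^2\big]\ge0 .\qedhere
\]
\end{proof}

\begin{rmk}
If \eqref{open} is true, its constant is optimal. Indeed, let $Y$ and $Z$ be independent blocks of weights $(q+p)/2$ and $(q-p)/2$. Then $\chi_4(YZ)=6$ and $\Delta(YZ,Z^2-1)=0$.
\end{rmk}

\end{document}
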